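\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows}

\newenvironment{pf}{\medbreak\noindent{\bf Proof~---}}{\hfill$\square$\medbreak}
\newenvironment{rk}{\begin{quote}{\bf Remark} --}{\end{quote}}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theointro}{Theorem}
\newtheorem*{corintro}{Corollary}

\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Set}{\mathcal N}
\newcommand{\ia}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\title{\bfseries Towers of curves with infinitely many positive parameters and small deficiency}
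\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a mild assumption, a good recursive tower of curves over a finite field has only one non-zero invariant $\beta_r$. We construct towers which have infinitely many, and which still come close to the Drinfeld-Vl\u{a}du\c{t} bound. Their deficiency is less than $1/3$ over any finite field, and less than $0.106$ over $\FF_5$. The curves are pull-backs of the Lang isogeny along a product of two one-parameter subgroups, described by a small directed graph. A count of degrees bounds the genus. Two cycles in the graph produce a free algebra, to which the Golod-Shafarevich inequality applies. Deficiency zero is not reached.
\end{abstract}

\tableofcontents

\bigskip

\noindent AMS classification: 11G20, 14G15, 11R58, 14H30.

\noindent Keywords: Curves with many points, Towers of function fields, Tsfasman-Vl\u{a}du\c{t} invariants, Lang isogeny, Golod-Shafarevich inequality.

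\section*{Introduction}

Let $\TT=(C_n)_{n\geq1}$ be a tower of curves over $\FF_q$ whose genus tends to infinity, and put
$$
\beta_r(\TT)=\lim_{n\to+\infty}\frac{\text{number of closed points of degree $r$ on $C_n$}}{g(C_n)}.
$$
An integer $r$ with $\beta_r>0$ is called a {\em positive parameter} of the tower. By Tsfasman's form \cite{T92} of the Drinfeld-Vl\u{a}du\c{t} bound, the {\em deficiency}
$$
\delta(\TT)=1-\sum_{r\geq1}\frac{r\beta_r}{q^{r/2}-1}
$$
is non-negative. The basic problem of the subject is to find which sequences $(\beta_r)$ occur, and above all which ones occur with small deficiency. In the terms of \cite[\S6.3]{TV02}, Ihara \cite{Ihara83} conjectured that there is an infinite unramified extension of a global field with deficiency zero and infinitely many positive parameters.

The known constructions meet the two requirements separately. Modular and recursive towers have small deficiency: it is zero for those of Ihara \cite{Ihara81} and of Garcia and Stichtenoth \cite{GS95}, and the towers of Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS} play the same role over the other non-prime fields. But Hallouin and Perret \cite{HP} proved that a recursive tower with irreducible curves has at most one positive parameter, provided that desingularization creates few points. They also proved that its pull-back by a morphism of degree $d$ has at most $d$ of them. Towers with a finite number of prescribed positive parameters were built by Lebacque \cite{Lebacque} and by Hess, Stichtenoth and Tutdere \cite{HST}.

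Infinitely many positive parameters were obtained by Hajir, Maire and Ramakrishna \cite{HMR}, who cut class field towers of number fields by Frobenius elements, after an idea of Wilson \cite{Wilson}. Their argument also applies to function fields. Class field towers are efficient over very small fields, where the tower of Duursma and Mak \cite{DM} over $\FF_2$ has $\delta<0.24$. As $q$ grows, however, the bounds known for their deficiency tend to $1$; see Beelen's survey \cite{Beelen}.

\bigskip

The purpose of this paper is to show that one can have both features at once, uniformly in $q$. For this we need towers with as many points as modular ones, up to a constant factor, and which can be cut like class field towers.

\medbreak

Section~\ref{s_models} introduces the towers. They are attached to a pair $(u,v)$ of one-parameter groups of matrices over a ring of non-commutative power series, and to an ideal $J$ of this ring. They are Galois covers of the affine line in which the origin splits totally.

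\medbreak

Section~\ref{s_genus} bounds their genus in terms of the degrees of the conjugates of $u$ and $v$ by each other (proposition~\ref{genus}). The bound does not depend on $J$, which can therefore be chosen afterwards. The smallest pair gives an optimal tower, and serves as an illustration.

\medbreak

In section~\ref{s_graphs} we show that the degree of the covers is at least the dimension of the algebra generated by the pair. We then give two pairs for which this algebra contains a free algebra on two generators, while the conjugates have small degrees. Both are best read on a directed graph with two cycles.

\medbreak

The ideal $J$ is chosen in section~\ref{s_asymptotic}, where we prove the main result.

\begin{theointro}
Let $Q>1$ be a power of a prime $p$. Suppose that
\begin{itemize}
\item either $Q\geq3$, $q=Q^2$ and $\lambda=\frac23(\sqrt q-1)$,
\item or $p\geq5$, $q=pQ^2$ and $\lambda=\frac{2q}{pQ+7}$, so that $\lambda>2Q-3$.
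\end{itemize}
Let $\Set$ be a set of positive integers such that $\sum_{n\in\Set}n^{-s}<+\infty$ for some $s<1$. Then there is a tower of Galois covers of $\PP^1$ over $\FF_q$, unramified outside $\infty$, with the following properties.
\begin{enumerate}
\item One has $\beta_1\geq\lambda$.
\item The residue degree of each closed point of $\Aff^1$ stays bounded in the tower.
\item For every large $n$, one has $\beta_n\geq\lambda$ or $\beta_{pn}\geq\lambda/p$.
\item For every large $n\in\Set$, some point of degree $n$ splits totally, and $\beta_n\geq\lambda$.
\end{enumerate}
\end{theointro}

The positive parameters of such a tower thus have positive lower density. The curves are defined over the prime field, whence:

\begin{corintro}
Over every finite field, there is a tower with infinitely many positive parameters and deficiency less than $1/3$. Over $\FF_5$, and over its extensions of odd degree, there is one with deficiency less than $0.106$.
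\end{corintro}

These results fall short of Ihara's conjecture in two ways. The towers are wildly ramified above one point, and their deficiency is positive. The last remark of the paper shows that the method cannot give deficiency zero. Nor do we determine Ihara's constant $A(q)$ for any non-square $q$.

\medbreak

Several ideas are borrowed. Covers of the affine line were constructed from the Lang isogeny by Nori, see \cite{Kambayashi}. Our equations imitate the torsion of Drinfeld modules, which underlies the towers of \cite{GS95} (see Elkies \cite{Elkies}) and of \cite{BBGS}. Bounding the ramification by splitting a cover over a disc is the point of view of Abbes and Saito \cite{AS}. The degree conditions on our pairs are modelled on the Serre relations of rank two Kac-Moody algebras. The cutting step is that of \cite{Wilson,HMR}, carried out in an algebra instead of a group.

\section{Models of Lang towers}\label{s_models}

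\subsection{Invariants of towers}

By a {\em tower} over $\FF_q$ we mean a sequence of smooth projective absolutely irreducible curves $C_n$, with finite separable morphisms $C_{n+1}\to C_n$, such that $g(C_n)\to+\infty$. The limits $\beta_r$ then exist, see \cite[Lemma~1]{HP}. We record what happens when the base field is enlarged.

\begin{lem}\label{descent}
Let $\TT_0$ be a tower over $\FF_{q_0}$, let $q=q_0^m$, and let $\TT$ be the same tower over $\FF_q$. Then
$$
\delta(\TT_0)\leq 1-\frac{\beta_1(\TT)}{\sqrt q-1}.
$$
If $\TT$ has infinitely many positive parameters, then so has $\TT_0$, and the inequality is strict.
\end{lem}

\begin{pf}
A point of degree $r$ over $\FF_{q_0}$ gives $\gcd(r,m)$ points of degree $r/\gcd(r,m)$ over $\FF_q$. Hence $\beta_n(\TT)$ is the finite sum of the $\gcd(r,m)\beta_r(\TT_0)$ over the $r$ such that $r/\gcd(r,m)=n$. So a positive parameter $n$ of $\TT$ gives a positive parameter $r\geq n$ of $\TT_0$. For $n=1$ we get $\beta_1(\TT)=\sum_{r\mid m}r\beta_r(\TT_0)$, and $q_0^{r/2}\leq\sqrt q$ for these $r$. This proves the inequality. Any positive parameter of $\TT_0$ not dividing $m$ makes it strict.
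\end{pf}

\subsection{The tower attached to a pair and an ideal}\label{s_def}

Let $R=\FF_p\langle\langle x,y\rangle\rangle$ be the ring of power series in two non-commuting variables, and let $I$ be its maximal ideal. All ideals of $R$ are two-sided and contained in $I$. For $f\in R$, we write $\ord f$ for the largest $n$ such that $f\in I^n$.

Fix $\nu\geq2$. Let $\MM\subset M_\nu(R)$ be the algebra, without unit, of the matrices which are strictly upper triangular modulo $I$. Note that
\begin{equation}\label{nilp}
\MM^\nu\subset M_\nu(I).
\end{equation}
A {\em one-parameter subgroup} is a polynomial $u\in1+t\MM[t]$ such that $u(t+t')=u(t)u(t')$. In particular $u(t)^{-1}=u(-t)$. The following is assumed from now on.

\begin{quote}
{\bfseries Hypotheses~---~}{\em We are given a factorization $q=QQ'$ into powers of $p$, and a pair $(u,v)$ of non-constant one-parameter subgroups with $\deg u<Q$ and $\deg v<Q'$.}
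\end{quote}

We put
$$
X(t)=u(t)\,v(t^Q),
$$
and we denote by $\Alg\subset\MM$ the closed subalgebra, without unit, generated by the coefficients of $u-1$ and $v-1$.

\medbreak

$\bullet$ {\em The curves.} Let $\ia$ be an open ideal of $R$, and let $A_\ia$ be the image of $\Alg$ in $M_\nu(R/\ia)$. It is a finite nilpotent $\FF_p$-algebra. So $U_\ia=1+A_\ia$ is a connected unipotent algebraic group over $\FF_p$, whose points over a commutative $\FF_p$-algebra $B$ form the group $1+A_\ia\otimes B$. Write $Y\mapsto Y^{(q)}$ for its $q$-Frobenius endomorphism, which acts on the factor $B$. Consider the curve $V_\ia\subset\Aff^1\times U_\ia$ with equation
\begin{equation}\label{lang}
Y=X(t)\,Y^{(q)}.
\end{equation}
It is the pull-back by $X$ of the Lang isogeny $Y\mapsto Y(Y^{(q)})^{-1}$. By \cite{Lang}, it is finite \'etale over $\Aff^1$, and over $\FF_q$ it is a torsor under $U_\ia(\FF_q)$ acting on the right.

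Since $X(0)=1$, the curve $V_\ia$ contains the $\FF_p$-rational point $(0,1)$. The connected component $C_\ia^\circ$ of this point is smooth and has a rational point, so it is absolutely irreducible. We call $C_\ia$ its smooth projective model. Over $\FF_q$, the cover $C_\ia\to\PP^1$ is Galois and unramified outside $\infty$. Its group is the stabilizer $G_\ia\subset U_\ia(\FF_q)$ of the component. At $t=0$, equation~(\ref{lang}) reads $Y=Y^{(q)}$, so that
\begin{equation}\label{origin}
\text{the point $t=0$ splits totally in $C_\ia$ over $\FF_q$.}
\end{equation}

$\bullet$ {\em The towers.} If $\ia'\subset\ia$, reduction modulo $\ia$ gives a finite separable morphism $C_{\ia'}\to C_\ia$ and a surjection $G_{\ia'}\to G_\ia$. To a closed ideal $J$ we attach the sequence
$$
\TT(J)=\left(C_{J+I^n}\right)_{n\geq1}.
$$
It is defined over $\FF_p$, but we view it over $\FF_q$ unless otherwise stated. It is a tower as soon as $\#G_{J+I^n}\to+\infty$, since~(\ref{origin}) and Weil's bound then force the genus to tend to infinity.

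\medbreak

$\bullet$ {\em The Frobenius matrices.} The group $G=\varprojlim G_{I^n}$ is contained in $1+\FF_q\otimes\MM$. For each closed point $P$ of $\Aff^1$ over $\FF_q$, we fix a Frobenius element $\gamma_P\in G$. The residue degree of $P$ in $C_\ia$ is the order of $\gamma_P$ modulo $\ia$.

\section{The genus sequence in a Lang tower}\label{s_genus}

Iterating equation~(\ref{lang}) produces a long alternating product of values of $u$ and $v$. We first state a condition on this product, and then show that it bounds the genus.

\subsection{A condition on degrees}

For $l\geq0$, put
$$
(g_{2l},n_{2l})=(u,q^l)\qquad\text{and}\qquad(g_{2l+1},n_{2l+1})=(v,Qq^l).
$$
For $j\geq0$, write
$$
g_j(t)=1+\sum_{i\geq1}c_{j,i}\,t^i\qquad\text{and}\qquad
\Pi_j(t)=g_0(t^{n_0})\,g_1(t^{n_1})\cdots g_{j-1}(t^{n_{j-1}}),
$$
with $\Pi_0=1$. Then
\begin{equation}\label{shift}
\Pi_{j+2}=X\,\Pi_j^{(q)}.
\end{equation}

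\begin{defi}
Let $\eps>0$. The pair $(u,v)$ is {\bfseries $\eps$-bounded} if, for all $j\geq0$ and $i\geq1$,
$$
\deg_t\left(\Pi_j(t)\,c_{j,i}\,\Pi_j(t)^{-1}\right)\leq\eps\,i\,n_j.
$$
\end{defi}

In this expression $c_{j,i}$ is conjugated first by $g_{j-1}(t^{n_{j-1}})$, then by $g_{j-2}(t^{n_{j-2}})$, and so on. The conjugation by $g_l(t^{n_l})$ raises the degree by at most
\begin{equation}\label{crude}
2n_l\deg g_l.
\end{equation}
As the $n_l$ decrease quickly, only the first conjugation will need a finer estimate.

\subsection{The genus bound}

\begin{prop}\label{genus}
If $(u,v)$ is $\eps$-bounded, then for every open ideal $\ia$,
$$
2g(C_\ia)-2<\eps\,\#G_\ia.
$$
\end{prop}

\begin{pf}
Let $L=\FF_q(C_\ia)$. Let $\Omega$ be the completion of an algebraic closure of $\FF_q((1/t))$, so that $|t|>1$. Fix a place $\mathfrak P$ of $L$ above $\infty$, and an $\FF_q(t)$-embedding $\iota:L\to\Omega$ which induces it. Let $Y_0\in U_\ia(\Omega)$ be the image of $Y$ under $\iota$.

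Choose $r\in|\Omega^\times|$ with $\theta=r|t|^\eps<1$. Let $B$ be the Tate algebra of the power series in $h$ over $\Omega$ which converge on the closed disc $|h|\leq r$, with its Gauss norm. On $(\FF_p\oplus A_\ia)\otimes B$, we use the maximum of the norms of the coordinates in an $\FF_p$-basis. This norm is submultiplicative, because the structure constants lie in $\FF_p$.

\medbreak

{\em The cover splits over the disc of centre $t$ and radius $r$.} Put
$$
H_j=\Pi_j(t+h)\,\Pi_j(t)^{-1}\in U_\ia(B).
$$
Since $n_j$ is a power of $p$, we have $g_j((t+h)^{n_j})=g_j(h^{n_j})\,g_j(t^{n_j})$. Therefore $H_{j+1}=H_jW_j$, where
$$
W_j=\Pi_j(t)\,g_j(h^{n_j})\,\Pi_j(t)^{-1}=1+\sum_{i\geq1}h^{in_j}\,\Pi_j(t)\,c_{j,i}\,\Pi_j(t)^{-1}.
$$
The pair being $\eps$-bounded, $\|W_j-1\|\leq\theta^{n_j}$. So $H_j$ converges to some $H\in U_\ia(B)$, equal to $1$ at $h=0$. By~(\ref{shift}), $H_{j+2}=X(t+h)H_j^{(q)}X(t)^{-1}$, and in the limit
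$$
H=X(t+h)\,H^{(q)}X(t)^{-1}.
$$
It follows that $HY_0=X(t+h)(HY_0)^{(q)}$. In other words, $(t+h,HY_0)$ is a $B$-point of $V_\ia$. It lies on $C_\ia^\circ$, because it does for $h=0$ and $B$ is a domain. We thus get a homomorphism $\psi$ from $\FF_q[C_\ia^\circ]$ to $B$, which maps $t$ to $t+h$ and gives back $\iota$ at $h=0$.

\medbreak

{\em A bound for derivatives.} A series $\sum b_ih^i$ is a unit of $B$ if and only if $|b_i|r^i<|b_0|$ for all $i\geq1$, see \cite[\S5.1.3]{BGR}. As $r<1<|t|$, this holds for $f(t+h)$ whenever $f\in\FF_q[t]$ is non-zero. Hence $\psi$ extends to the field $L$.

Taking the coefficient of $h$ in $\psi$ defines a derivation from $L$ to $\Omega$ which maps $t$ to $1$. Since $L/\FF_q(t)$ is separable, it is $\iota\circ d/dt$. For $\pi\in L^\times$, the series $\psi(\pi)$ is a unit, so $|\iota(d\pi/dt)|\,r<|\iota(\pi)|$. Letting $r$ tend to $|t|^{-\eps}$, we obtain
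$$
|\iota(d\pi/dt)|\leq|\iota(\pi)|\,|t|^\eps.
$$

{\em Conclusion.} Take for $\pi$ a uniformizer at $\mathfrak P$, and let $e_{\mathfrak P}$ be the ramification index of $\mathfrak P$. The last inequality says that $v_{\mathfrak P}(d\pi/dt)\geq1-\eps e_{\mathfrak P}$, that is, $v_{\mathfrak P}(dt)\leq\eps e_{\mathfrak P}-1$. The form $dt$ has neither zero nor pole on $C_\ia^\circ$. Hence
$$
2g(C_\ia)-2\leq\sum_{\mathfrak P\mid\infty}(\eps e_{\mathfrak P}-1)\deg\mathfrak P<\eps\,\#G_\ia.
$$
\end{pf}

\begin{cor}\label{beta}
Suppose that $(u,v)$ is $\eps$-bounded and that $\TT(J)$ is a tower. Then $\beta_1\geq2/\eps$. If $P$ has degree $n$ and $\gamma_P$ has finite order $f$ modulo $J$, then $\beta_{nf}\geq2/(f\eps)$.
\end{cor}

\begin{pf}
Let $\ia=J+I^m$. Since $J$ is closed, $\gamma_P$ has order exactly $f$ modulo $\ia$ for $m$ large. The curve $C_\ia$ then has $\#G_\ia/f$ points of degree $nf$ above $P$, and its genus is less than $1+\eps\,\#G_\ia/2$. The bound on $\beta_1$ is the case of the origin, by~(\ref{origin}).
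\end{pf}

\subsection{Illustration with an optimal tower}\label{s_illustration}

Denote by $E_{ij}$ the matrix units. Take $Q'=Q$, $\nu=2$ and
$$
u(t)=1+tE_{12},\qquad v(t)=1+txE_{21}.
$$
Here $n_j=Q^j$, and~(\ref{crude}) shows that the pair is $\eps$-bounded for $\eps=2/(Q-1)$. The algebra $\Alg$ contains all the $x^nE_{11}$ with $n\geq1$, so $\TT(0)$ is a tower by proposition~\ref{degree} below. Corollary~\ref{beta} gives $\beta_1\geq Q-1$, and we recover the classical equality $A(Q^2)=Q-1$. By Tsfasman's inequality, this tower has no other positive parameter. To get more, we need a larger algebra.

\section{Graphs and Lang towers}\label{s_graphs}

We now look for pairs whose algebra $\Alg$ is large, and whose $\eps$ is not much worse than in the illustration. We begin by comparing $\Alg$ with the Galois groups.

\subsection{The degree of the covers}

\begin{prop}\label{degree}
For every open ideal $\ia$, one has $\#G_\ia>\dim A_\ia$.
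\end{prop}

\begin{pf}
Put $A=\FF_q\otimes A_\ia$, and let $S\subset A$ be the $\FF_q$-span of the elements $\gamma-1$ for $\gamma\in G_\ia$. Its dimension is less than $\#G_\ia$, so it is enough to prove that $S=A$. The identity
$$
(\gamma-1)(\gamma'-1)=(\gamma\gamma'-1)-(\gamma-1)-(\gamma'-1)
$$
shows that $S$ is a subalgebra. As $A$ is nilpotent, we only have to check that $S+A^2=A$.

Let $\ell$ be an $\FF_q$-linear form on $A$ which vanishes on $S+A^2$. Consider the regular function $f=\ell(Y-1)$ on $C_\ia^\circ$. For $\gamma\in G_\ia$, we have $\ell(Y\gamma-1)=f+\ell(\gamma-1)=f$. So $f$ is a polynomial in $t$. Reading~(\ref{lang}) modulo $A^2$, we find
$$
f-f^q=\ell(u(t)-1)+\ell(v(t^Q)-1).
$$
The right hand side has degree less than $q$, because $\deg u<Q$ and $\deg v<Q'$. Hence $f$ is constant and both sides vanish. The two terms on the right have no monomial in common, since $\deg u<Q$. So $\ell$ vanishes on all the coefficients of $u-1$ and $v-1$. These span $A/A^2$, whence $\ell=0$.
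\end{pf}

\begin{defi}
The pair $(u,v)$ is {\bfseries free} if there are a row vector $w\in R^\nu$, with one coordinate equal to $1$, and two matrices $M_x,M_y\in\Alg$, such that
$$
wM_x=xw\qquad\text{and}\qquad wM_y=yw.
$$
\end{defi}

\begin{cor}\label{infinite}
If $(u,v)$ is free and $R/J$ is infinite dimensional, then $\TT(J)$ is a tower.
\end{cor}

\begin{pf}
Suppose that the $k$-th coordinate of $w$ is $1$. For any non-empty word $m$ in two letters, $w\,m(M_x,M_y)=m(x,y)\,w$. So the linear map $M\mapsto(wM)_k$ from $A_\ia$ to $R/\ia$ has an image containing $I/\ia$. By proposition~\ref{degree}, $\#G_\ia\geq\dim R/\ia$. For $\ia=J+I^n$ this tends to infinity, since $J$ is closed and of infinite codimension.
\end{pf}

\subsection{Two free pairs}

To a pair, we associate the directed graph on $\{1,\dots,\nu\}$ with an edge $i\to j$ whenever the $(i,j)$ entry of $u-1$ or of $v-1$ is non-zero. The graph of the illustration is a single cycle. The pairs below are free because their graphs have two cycles through a common vertex, one carrying $x$ and the other $y$ (figure~\ref{fig}). In both, one of the subgroups is made of a short block and a long block, and no edge of the other subgroup leads from the long block back to itself. This keeps the degrees small.

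\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,line width=0.8pt,every node/.style={inner sep=2pt}]
\foreach \i in {1,...,5} \node[draw,circle] (a\i) at (1.6*\i,0) {\small\i};
\draw[->] (a1) -- (a2);
\draw[->] (a3) -- (a4);
\draw[->] (a4) -- (a5);
\draw[->] (a3) to[bend left=40] (a5);
\draw[->,dashed] (a2) -- (a3);
\draw[->,dashed] (a2) to[bend right=55] node[above] {$x$} (a1);
\draw[->,dashed] (a5) to[bend left=25] node[below] {$y$} (a1);
\foreach \i in {1,...,7} \node[draw,circle] (b\i) at (1.6*\i-1.6,-3) {\small\i};
\draw[->] (b1) -- (b2);
\draw[->] (b2) -- (b3);
\draw[->] (b4) -- (b5);
\draw[->] (b5) -- (b6);
\draw[->] (b6) -- (b7);
\draw[->,dashed] (b3) -- (b4);
\draw[->,dashed] (b3) to[bend right=40] node[above] {$x$} (b1);
\draw[->,dashed] (b7) to[bend left=18] node[below] {$y$} (b1);
\end{tikzpicture}
\caption{The graphs of propositions~\ref{square} and~\ref{odd}. Dashed edges belong to the subgroup of degree one. In the second graph, the edges given by $b^2$ and $b^3$ are not drawn.}\label{fig}
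\end{figure}

We denote by $e_1,\dots,e_\nu$ the standard row vectors.

\begin{prop}\label{square}
Let $q=Q^2$ with $Q\geq3$, and let $\nu=5$. Put
$$
u(t)=\begin{pmatrix}1&t&&&\\&1&&&\\&&1&t&t^2\\&&&1&2t\\&&&&1\end{pmatrix},
\qquad v(t)=1+tb,\qquad b=xE_{21}+E_{23}+yE_{51}.
$$
Then $(u,v)$ satisfies the hypotheses of section~\ref{s_def}. It is free, and $\eps$-bounded for $\eps=\frac3{Q-1}$.
\end{prop}

\begin{pf}
One checks at once that $u$ is a one-parameter subgroup in every characteristic. So is $v$, because $b^2=0$. Their degrees $2$ and $1$ are less than $Q$.

Write $u=1+tc_1+t^2c_2$, with $c_1=E_{12}+E_{34}+2E_{45}$ and $c_2=E_{35}$. Let $w=e_2b=xe_1+e_3$. Then
$$
wc_1b=(xe_2+e_4)b=xw,\qquad wc_2b\,c_1b=ye_1c_1b=yw.
$$
So the pair is free.

The degree of $u(t)E_{ij}u(-t)$ is at most the degree of the $i$-th column of $u$ plus that of its $j$-th row. Columns $2$ and $5$ have degrees $1$ and $2$, and rows $1$ and $3$ have degrees $1$ and $2$. Since $b$ has no entry in position $(5,3)$, we get $\deg u(t)bu(-t)\leq3$. Here $n_j=Q^j$. By~(\ref{crude}), the degree of $\Pi_jc_{j,i}\Pi_j^{-1}$ is at most
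\begin{align*}
&3Q^{j-1}+(2Q^{j-2}+4Q^{j-3})+(2Q^{j-4}+4Q^{j-5})+\cdots&&\text{for $j$ odd,}\\
&(2Q^{j-1}+4Q^{j-2})+(2Q^{j-3}+4Q^{j-4})+\cdots&&\text{for $j$ even.}
\end{align*}
As $2Q+4\leq3Q+3$, both sums are at most $3(Q^{j-1}+Q^{j-2}+\cdots)\leq3Q^j/(Q-1)$.
\end{pf}

When $q$ is not a square, the ratios $n_{j+1}/n_j$ are alternately $Q$ and $Q'=pQ$. One of the two conjugations may then have a degree $p$ times as large as the other at no extra cost. The next pair takes advantage of this.

\begin{prop}\label{odd}
Let $p\geq5$, $Q\geq p$, $Q'=pQ$ and $\nu=7$. Put
$$
a=xE_{31}+E_{34}+yE_{71},\qquad b=E_{12}+E_{23}+E_{45}+E_{56}+E_{67},
$$
$$
u(t)=1+ta,\qquad v(t)=1+tb+\frac{t^2}2b^2+\frac{t^3}6b^3.
$$
Then $(u,v)$ satisfies the hypotheses of section~\ref{s_def}. It is free, and $\eps$-bounded for $\eps=\frac1Q+\frac7q$.
\end{prop}

\begin{pf}
We have $a^2=0$ and $b^4=0$, so $u$ and $v$ are one-parameter subgroups. Their degrees are $1<Q$ and $3<Q'$. Let $w=e_3a=xe_1+e_4$. Then
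$$
wb^2a=(xe_3+e_6)a=xw,\qquad wb^3a\,b^2a=ye_1b^2a=yw.
$$
So the pair is free.

The non-zero columns of $ab$ are the second and the fifth, while the non-zero rows of $a$ are the third and the seventh. Hence $aba=0$. From
$$
u(t)b^iu(-t)=b^i+t(ab^i-b^ia)-t^2ab^ia,
$$
we deduce that $\deg u(t)b^iu(-t)\leq i$ for all $i\geq1$. Next, columns $3$ and $7$ of $v$ have degrees $2$ and $3$, and rows $1$ and $4$ have degrees $2$ and $3$. Since $a$ has no entry in position $(7,4)$, we get $\deg v(t)av(-t)\leq5$.

We have $n_{j-2}=n_j/q$. Moreover $n_{j-1}=n_j/Q$ for $j$ odd, and $n_{j-1}=n_j/Q'$ for $j$ even. We use the two estimates above for the first conjugation, and~(\ref{crude}) for the others. The degree of $\Pi_jc_{j,i}\Pi_j^{-1}$ is then at most
$$
n_j\left(\frac iQ+\frac{6+2/Q}{q-1}\right)\quad\text{for $j$ odd,}\qquad
n_j\left(\frac5{Q'}+\frac{2+6/Q'}{q-1}\right)\quad\text{for $j$ even.}
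$$
Since $p\geq5$, $Q\geq5$ and $q\geq125$, both are at most $in_j(1/Q+7/q)$.
\end{pf}

\section{Application to the asymptotic behaviour of Lang towers}\label{s_asymptotic}

It remains to choose $J$. It should contain the entries of many matrices $\gamma_P^f-1$, and still have infinite codimension. We first find points whose Frobenius matrix is very close to the identity. We then prove the main theorem, and deduce the bounds on the deficiency.

\subsection{Split points at finite levels}

\begin{lem}\label{chebotarev}
Suppose that $(u,v)$ is $\eps$-bounded. There is a constant $c$ with the following property. For all integers $D\geq1$ and $n\geq c\,2^D$, there is a closed point $P$ of $\Aff^1$, of degree $n$, such that $\gamma_P\equiv1$ modulo $I^D$.
\end{lem}

\begin{pf}
Let $C=C_{I^D}$ and $d=\#G_{I^D}$. Since $\dim R/I^D<2^D$, we have $d\leq q^{\nu^22^D}$. By proposition~\ref{genus}, $g(C)\leq(1+\eps)d$. Weil's bound gives
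$$
\#C(\FF_{q^n})\geq q^n-2(1+\eps)d\,q^{n/2}.
$$
Among these points, at most $d(1+2q^{n/2})\leq3d\,q^{n/2}$ lie above $\infty$ or above an element of a proper subextension of $\FF_{q^n}/\FF_q$. If $c$ is large enough, then $n\geq c\,2^D$ implies $q^{n/2}>(5+2\eps)d$. Some point of $C(\FF_{q^n})$ then lies above a closed point $P$ of $\Aff^1$ of degree exactly $n$. Its residue degree over $P$ is $1$, and the cover is Galois. So $\gamma_P$ is trivial in $G_{I^D}$.
\end{pf}

\subsection{The sequence $(\beta_r)_{r\geq1}$}

We use Vinberg's form of the Golod-Shafarevich theorem (\cite{Vinberg}, see also \cite[\S2]{Ershov}).

\begin{theo}[Golod-Shafarevich, Vinberg]\label{GS}
Let $J$ be the closed ideal of $R$ generated by a countable family $(f_i)$ of elements of $I^2$. If $1-2z+\sum_iz^{\ord f_i}<0$ for some real number $z$ with $0<z<1$, then $R/J$ is infinite dimensional.
\end{theo}

\begin{theo}\label{main}
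Let $(u,v)$ be a free and $\eps$-bounded pair. Let $\Set$ be a set of positive integers such that $\sum_{n\in\Set}n^{-s}<+\infty$ for some $s<1$. Then there is a closed ideal $J$ such that $\TT(J)$ is a tower, and:
\begin{enumerate}
\item $\beta_1\geq2/\eps$;
\item the residue degree of each closed point of $\Aff^1$ is bounded in $\TT(J)$;
\item for every large $n$, one has $\beta_n\geq2/\eps$ or $\beta_{pn}\geq2/(p\eps)$;
\item for every large $n\in\Set$, some point of degree $n$ splits totally in $\TT(J)$, and $\beta_n\geq2/\eps$.
\end{enumerate}
\end{theo}

\begin{pf}
We may increase $s$, and so assume that $1/2<s<1$. Put $z=2^{-s}$ and $\eta=2z-1>0$.

Fix a basis of $\FF_q$ over $\FF_p$. Expanding its entries in this basis, a matrix $M\in M_\nu(\FF_q\otimes R)$ gives $\kappa=\nu^2[\FF_q:\FF_p]$ elements of $R$, which we call its components. The matrix vanishes modulo an ideal of $R$ if and only if its components lie in that ideal. Define the weight of $M$ as the sum of $z^{\ord f}$ over its non-zero components $f$. If $M\equiv0$ modulo $I^D$, its weight is at most $\kappa z^D$.

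Let $c$ be the constant of lemma~\ref{chebotarev}. For $n\geq4c$, put $D(n)=\lfloor\log_2(n/c)\rfloor$. Then $D(n)\geq2$ and $z^{D(n)}\leq(2c/n)^s$. The lemma provides a point $P_n$ of degree $n$ such that $\gamma_{P_n}\equiv1$ modulo $I^{D(n)}$. Given $n_0\geq4c$, we consider three families of matrices.

\medbreak

$\bullet$ The matrices $\gamma_{P_n}-1$, for $n\in\Set$ and $n\geq n_0$. Their total weight is at most $\kappa(2c)^s\sum_{n\in\Set,\,n\geq n_0}n^{-s}$.

\medbreak

$\bullet$ The matrices $\gamma_{P_n}^p-1=(\gamma_{P_n}-1)^p$, for all $n\geq n_0$. They vanish modulo $I^{pD(n)}$, so their total weight is at most $\kappa(2c)^{ps}\sum_{n\geq n_0}n^{-ps}$. This series converges, since $ps>1$.

\medbreak

$\bullet$ The matrices $\gamma_P^{p^{j(P)}}-1=(\gamma_P-1)^{p^{j(P)}}$, where $P$ runs through all the closed points of $\Aff^1$. By~(\ref{nilp}), such a matrix vanishes modulo $I^D$ as soon as $p^{j(P)}\geq\nu D$. There are countably many points. So we can choose the integers $j(P)$ in such a way that these matrices vanish modulo $I^2$ and have total weight less than $\eta/3$.

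\medbreak

Take $n_0$ so large that each of the first two families has weight less than $\eta/3$ as well. Let $J$ be the closed ideal generated by the components of all these matrices. By theorem~\ref{GS}, $R/J$ is infinite dimensional. By corollary~\ref{infinite}, $\TT(J)$ is a tower.

Modulo $J$, every $\gamma_P$ has finite order, which is the second assertion. For $n\geq n_0$, the order of $\gamma_{P_n}$ is $1$ or $p$, and it is $1$ if $n\in\Set$. The other assertions now follow from corollary~\ref{beta}.
\end{pf}

The theorem stated in the introduction is theorem~\ref{main} for the pairs of propositions~\ref{square} and~\ref{odd}, with $\lambda=2/\eps$.

\begin{rk}
The extra parameters do not force $\beta_1$ below the values known for recursive towers over non-square fields. For $q=pQ^2$, the bound of \cite{BBGS} on the limit of their towers is $2/\eps_0$, with $\eps_0=\frac1{Q-1}+\frac1{pQ-1}$. For $p\geq5$,
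$$
\eps_0>\frac1Q+\frac{p+Q}q>\frac1Q+\frac7q.
$$
\end{rk}

\subsection{The deficiency}

\begin{cor}\label{deficiency}
Let $q_0$ be a power of a prime $p$.
\begin{enumerate}
\item There is a tower over $\FF_{q_0}$ with infinitely many positive parameters and $\delta<1/3$.
\item Suppose that $p\geq5$ and that $q_0$ is not a square. For every $\eta>0$, there is a tower over $\FF_{q_0}$ with infinitely many positive parameters and $\delta<1-2/\sqrt p+\eta$. For $p=5$, this gives $\delta<0.106$.
\end{enumerate}
\end{cor}

\begin{pf}
The towers $\TT(J)$ are defined over $\FF_p$. So lemma~\ref{descent} applies to them whenever $q$ is a power of $q_0$.

For the first assertion, take $q=q_0^4$ and the pair of proposition~\ref{square}. By theorem~\ref{main}, there are infinitely many positive parameters, and $\beta_1\geq\frac23(\sqrt q-1)$.

For the second one, take for $q=pQ^2$ a large odd power of $q_0$, and the pair of proposition~\ref{odd}. Then
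$$
\frac{\beta_1}{\sqrt q-1}>\frac{2Q-3}{\sqrt p\,Q-1},
$$
and the right hand side tends to $2/\sqrt p$ when $Q\to+\infty$. Finally, $1-2/\sqrt5<0.1056$.
\end{pf}

By the results of \cite{HP} recalled in the introduction, none of these towers is a recursive tower satisfying the hypotheses of that paper, or a pull-back of one.

\begin{rk}
A tower obtained from theorem~\ref{GS} in this way never has deficiency zero. Indeed, its Galois group is infinite. So for any $D$, Chebotarev's theorem gives a point $P$ such that $\gamma_P$ is trivial modulo $J+I^D$ but not modulo $J$. The inequality in theorem~\ref{GS} is strict. For $D$ large, we can therefore add to $J$ the components of $\gamma_P-1$, after changing them by elements of $J$ so that they lie in $I^D$. This gives a subtower in which $P$ splits totally. Passing to a subtower does not increase the residue degrees, the ramification indices, or the limit of the ratio of genus to degree. Hence the subtower has a strictly smaller deficiency. Ihara's conjecture thus needs another method, and we do not know whether the deficiency of a tower with two positive parameters can be arbitrarily small.
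\end{rk}

\begin{thebibliography}{BBGS}

\bibitem[AS]{AS} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem[BBGS]{BBGS} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, \emph{Towers of function fields over non-prime finite fields}, Mosc. Math. J. \textbf{15} (2015), 1--29.

\bibitem[Be]{Beelen} P. Beelen, \emph{A survey on recursive towers and Ihara's constant}, arXiv:2203.03310.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[DM]{DM} I. Duursma and K.-H. Mak, \emph{On lower bounds for the Ihara constants $A(2)$ and $A(3)$}, Compos. Math. \textbf{149} (2013), arXiv:1102.4127.

\bibitem[El]{Elkies} N. Elkies, \emph{Explicit towers of Drinfeld modular curves}, European Congress of Mathematics (Barcelona, 2000), vol.~II, Birkh\"auser, 2001, 189--198.

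\bibitem[Er]{Ershov} M. Ershov, \emph{Golod-Shafarevich groups: a survey}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem[GS]{GS95} A. Garcia and H. Stichtenoth, \emph{A tower of Artin-Schreier extensions of function fields attaining the Drinfeld-Vl\u{a}du\c{t} bound}, Invent. Math. \textbf{121} (1995), 211--222.

\bibitem[HMR]{HMR} F. Hajir, C. Maire and R. Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'e. \textbf{45} (2021), arXiv:1901.04354.

\bibitem[HP]{HP} E. Hallouin and M. Perret, \emph{Recursive towers of curves over finite fields using graph theory}, Mosc. Math. J. \textbf{14} (2014), 773--806.

\bibitem[HST]{HST} F. Hess, H. Stichtenoth and S. Tutdere, \emph{On invariants of towers of function fields over finite fields}, J. Algebra Appl. \textbf{12} (2013), arXiv:1111.5600.

\bibitem[Ih81]{Ihara81} Y. Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo \textbf{28} (1981), 721--724.

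\bibitem[Ih83]{Ihara83} Y. Ihara, \emph{How many primes decompose completely in an infinite unramified Galois extension of a global field?}, J. Math. Soc. Japan \textbf{35} (1983), 693--709.

\bibitem[Ka]{Kambayashi} T. Kambayashi, \emph{Nori's construction of Galois coverings in positive characteristics}, Algebraic and topological theories, Kinokuniya, 1986, 640--647.

\bibitem[La]{Lang} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem[Le]{Lebacque} P. Lebacque, \emph{On Tsfasman-Vl\u{a}du\c{t} invariants of infinite global fields}, Int. J. Number Theory \textbf{6} (2010), 1419--1448.

\bibitem[Ts]{T92} M. Tsfasman, \emph{Some remarks on the asymptotic number of points}, Coding theory and algebraic geometry, Lecture Notes in Math. \textbf{1518}, Springer, 1992, 178--192.

\bibitem[TV]{TV02} M. Tsfasman and S. Vl\u{a}du\c{t}, \emph{Infinite global fields and the generalized Brauer-Siegel theorem}, Mosc. Math. J. \textbf{2} (2002), 329--402.

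\bibitem[Vi]{Vinberg} E. Vinberg, \emph{On the theorem concerning the infinite-dimensionality of an associative algebra}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{29} (1965), 209--214.

\bibitem[Wi]{Wilson} J. Wilson, \emph{Finite presentations of pro-$p$ groups and discrete groups}, Invent. Math. \textbf{105} (1991), 177--183.

\end{thebibliography}

\end{document}
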